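\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\newenvironment{dem}{\begin{proof}[\bf Proof]}{\end{proof}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{propos}[theorem]{\bf Proposition}
\newtheorem{claim}[theorem]{\bf Claim}
\theoremstyle{definition}
\newtheorem{oss}[theorem]{\bf Remark}

\newcommand{\M}{\mathfrak M}
\newcommand{\V}{\mathfrak V}
\newcommand{\D}{\mathfrak D}
\newcommand{\Mb}{\overline M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tor}{Tor}

\begin{document}

\title[Chow Ring of Rational Curves]{THE RATIONAL CHOW RING OF THE STACK OF NODAL CURVES OF GENUS 0 IS A POLYNOMIAL RING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
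We prove that the rational Chow ring of the stack $\M_0$ of all nodal curves of genus $0$ is a polynomial ring, and we count its generators in every degree. The ring of the substack $\M_0^{\leq n}$ of curves with at most $n$ nodes is finitely presented, and the largest degree of a minimal generator has exact order $n^2$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the rational Chow ring $A^*(\M_0)$, with no bound on the number of nodes. It is a polynomial ring (Theorem \ref{main}), with
$$
1,\ 2,\ 2,\ 5,\ 10,\ 26,\ 60,\ 159,\ 413,\ 1125,\ \dots
$$
generators in degrees $1,2,3,\dots$ For every $n\geq 1$ its quotient $A^*(\M_0^{\leq n})$ has a presentation with generators of degree at most $\binom{n+1}{2}+1$ and relations of at most twice that degree. For $n\geq 8$ a generator of degree at least $(n-1)^2/4$ is necessary (Theorem \ref{trunc}).

The ring $A^*(\M_0^{\leq n})$ was computed by Pandharipande \cite{Pa} for $n=0$ and by Fulghesu \cite{Fu} for $n\leq 3$; see \cite{EF} for $n=1$ with integer coefficients. For $n=3$ Fulghesu gives $10$ generators and $11$ relations, and Bae and Schmitt \cite{BS2} point out that a further relation is needed. They describe the Chow groups of all the stacks $\M_{0,m}$ of $m$-pointed curves by additive generators and linear relations, with a product rule from \cite{BS1}. They ask whether an open union of finitely many strata always has a finitely generated Chow ring \cite[Question 2.44]{BS2}; we show that it does (Remark \ref{marked}). The closest precedent for Theorem \ref{main} is due to Oesinghaus \cite{Oe}. He identifies the Chow ring of a stack of pointed chains with the algebra of quasi-symmetric functions, which is known to be polynomial.

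Instead of adding one stratum at a time, we compare $\M_0$ with two stacks of rooted curves. On $\M_{0,1}$ gluing gives a comultiplication, an idea that we take from \cite{Oe}, and this forces the Chow ring to be polynomial. We deduce the same for the stack $\V$ of curves with a chosen component. The ring $A^*(\M_0)$ is the kernel of a divided difference on $A^*(\V)$, by an exact sequence modelled on Otter's formula for unrooted trees \cite{Ot}. This sequence yields a polynomial ring which is free over $A^*(\M_0)$, and an argument of Chevalley concludes the proof.

For finite $n$ our result is less complete. We do not list the minimal relations in closed form, and we do not close the gap between $n^2/4$ and $n^2/2$.

We work over an algebraically closed field of any characteristic. Chow groups are those of Kresch \cite{Kr}, extended to stacks locally of finite type as in \cite{BS1}. They always have rational coefficients.

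\section{Algebraic lemmas}

Algebras are commutative and graded, equal to $\Q$ in degree $0$ and finite dimensional in each degree. A polynomial ring may have infinitely many homogeneous variables. We write $A_+$ for the ideal of elements of positive degree. Modules are graded in non-negative degrees, and $M(-j)$ is $M$ with degrees raised by $j$. Such a module is free if and only if $\tor_1^A(M,\Q)=0$.

The first lemma goes back to Hopf (see \cite{MM}) and the second to Chevalley \cite{Ch}. We include the proofs because our algebras are not noetherian.

\begin{lemma}\label{hopf}
Let $\Delta:H\to H\otimes H$ be a homomorphism of graded algebras. Let $a_i\in H_+$ be linearly independent homogeneous elements with $\Delta a_i=a_i\otimes 1+1\otimes a_i$. Then the $a_i$ are algebraically independent.
\end{lemma}

\begin{dem}
Let $F(X)$ be a non-zero homogeneous relation of least degree $d$. The polynomial $F(X+Y)-F(X)-F(Y)$ maps to zero in $H\otimes H$. It lies in $\bigoplus_{0<j<d}\Q[X]_j\otimes\Q[Y]_{d-j}$, which maps injectively. So $F$ is additive, hence linear, a contradiction.
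\end{dem}

\begin{lemma}\label{chev}
If a polynomial ring $E$ is a free module over a graded subalgebra $A$, then $A$ is a polynomial ring.
\end{lemma}

\begin{dem}
Lift a basis of $A_+/A_+^2$ to homogeneous elements $a_i$ of degrees $d_i$. Suppose that $F(a_1,\dots,a_r)=0$ is a non-zero homogeneous relation of least degree. The elements $F_i=(\partial F/\partial X_i)(a)$ are not all zero. Renumber so that $F_1,\dots,F_s$ minimally generate the ideal $(F_1,\dots,F_r)$ of $A$, and write $F_j=\sum_{i\leq s}g_{ji}F_i$ for $j>s$, with $g_{ji}\in A$. For each variable $x$ of $E$ we have
$$
\sum_{i\leq s}F_i\Big(\frac{\partial a_i}{\partial x}+\sum_{j>s}g_{ji}\frac{\partial a_j}{\partial x}\Big)=0.
$$
Expand the brackets in a homogeneous $A$-basis of $E$ containing $1$. Every syzygy of $F_1,\dots,F_s$ has coefficients in $A_+$, so the brackets lie in $A_+E$. Euler's formula gives $d_1a_1+\sum_{j>s}d_jg_{j1}a_j\in A_+E_+$. Taking the coefficient of the basis element $1$, we find that this element lies in $A_+^2$. This contradicts the choice of the $a_i$.
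\end{dem}

Freeness will come from the following criterion.

\begin{lemma}\label{free}
Let $A\subset E$ be graded algebras. Suppose that $E/A$ has a decreasing filtration by graded $A$-submodules, finite in each degree, whose quotients are isomorphic to direct sums of modules $E(-j)$ with $j\geq 1$. Then $E$ is free over $A$.
\end{lemma}

\begin{dem}
Assume that $\tor_1^A(E,\Q)$ vanishes in degrees less than $d$, as it does for $d=0$. The filtration shows that $\tor_1^A(E/A,\Q)$ vanishes in degree $d$. Since $\tor_1^A(E,\Q)$ injects into $\tor_1^A(E/A,\Q)$, we conclude by induction.
\end{dem}

\section{The strata}

We first recall some facts from \cite{BS1} and \cite[Section 2.1]{BS2}. The stack $\M_{0,m}$ is smooth of dimension $m-3$. It carries the cotangent classes $\psi_i$ and the classes $\kappa_l$ of the log dualizing sheaf, and the latter are additive under gluing. For a dual tree $\Gamma$, let $|\Gamma|$ be the number of edges and $m(v)$ the valence of a vertex, markings included. A vertex is \emph{stable} if $m(v)\geq 3$.

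The stratum $\M^\Gamma$ is the quotient of $\widetilde\M^\Gamma=\prod_v\M^{\sm}_{0,m(v)}$ by $\aut\Gamma$, where $\sm$ denotes smooth curves. The ring
$$
T_\Gamma:=A^*(\widetilde\M^\Gamma)
$$
is polynomial, with one variable for each unstable vertex: $\kappa_2$ in valence $0$, $\psi_1$ in valence $1$, and $\psi_1=-\psi_2$ in valence $2$. Write $[\Gamma,\theta]$ for the push-forward of a class $\theta$ along the finite gluing map $\prod_v\M_{0,m(v)}\to\M_{0,m}$. By excision, the $[\Gamma,\theta]$ with $\theta$ a monomial in these variables span $A^*(\M_{0,m})$.

We use two rules of computation.
\begin{itemize}
\item[(R1)] For $i\neq j$, the class $\psi_i+\psi_j$ is the sum of the classes $[\Gamma,1]$ of the trees with one edge that separates $i$ from $j$. This is the relation of \cite{BS2} on $\M_{0,2}$, pulled back by forgetting markings without stabilizing.
\item[(R2)] Let $\Gamma$ have one edge. The pull-back of $[\Gamma,\theta]$ along a gluing map is a sum over the nodes of the glued curve, identified in all possible ways with the edge of $\Gamma$. The nodes of the pieces contribute the corresponding push-forwards of $\theta$. A node created by gluing the markings $h,h'$ contributes $-(\psi_h+\psi_{h'})\theta$.
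\end{itemize}
Rule (R2) is the excess intersection formula \cite[Section 3.2]{BS1}, so it also holds after an \'etale base change.

\medskip

{\bf A coarser stratification}

Call a tree \emph{reduced} if no edge joins two stable vertices. For such a tree set
$$
\Mb_\Gamma=\prod_{v\text{ stable}}\Mb_{0,m(v)},\qquad
S_\Gamma=\Big[\Big(\Mb_\Gamma\times\prod_{v\text{ unstable}}\M^{\sm}_{0,m(v)}\Big)\Big/\aut\Gamma\Big].
$$
Consider the function $a=\sum_v\max(0,3-m(v))$ on all trees. Contracting an edge leaves $a$ unchanged if both ends are stable, and decreases it otherwise. Hence the loci $U_l=\{a\leq l\}$ are open. They are of finite type, and the codimension of their complements tends to infinity.

Let $\Gamma$ be reduced with $a(\Gamma)=l$. Over $U_l$, the gluing map of $\Gamma$ modulo $\aut\Gamma$ is a finite unramified map $S_\Gamma\to U_l$. It is a closed immersion, because the glued nodes are recovered as the nodes lying on an unstable component. Thus $U_l\setminus U_{l-1}$ is the disjoint union of these smooth stacks $S_\Gamma$, of codimensions $|\Gamma|$.

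By Keel \cite{Ke}, $A^*(\Mb_{0,m})$ is spanned by closed strata, does not depend on the field, and gives the whole $\ell$-adic cohomology after tensoring with $\Q_\ell$. The unstable factors are the classifying stacks of $PGL_2$, $\mathbb G_a\rtimes\mathbb G_m$ and $\mathbb G_m$. Therefore
$$
A^*(S_\Gamma)=(A^*(\Mb_\Gamma)\otimes T_\Gamma)^{\aut\Gamma},
$$
and the cycle map $A^*(S_\Gamma)\otimes\Q_\ell\to H^*(S_\Gamma,\Q_\ell)$ is bijective.

Kresch's groups are built from cycles by vector bundles and projective push-forwards, so they have cycle maps carrying excision sequences to Gysin sequences. By induction $U_l$ has no odd cohomology, and the Gysin sequence of $U_{l-1}\subset U_l$ is short exact. A second induction shows that the excision sequence is also short exact and that the cycle map of $U_l$ is bijective. We obtain an isomorphism of graded vector spaces
\begin{equation}\label{add}
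A^*(\M_{0,m})\cong\bigoplus_{\Gamma\text{ reduced}}(A^*(\Mb_\Gamma)\otimes T_\Gamma)^{\aut\Gamma}(-|\Gamma|),
\end{equation}
which is a form of the additive description in \cite{BS2}. The same argument for the strata $S_\Gamma\times S_{\Gamma'}$ gives
\begin{equation}\label{kun}
A^*(\M_{0,1}\times\M_{0,1})=A^*(\M_{0,1})\otimes A^*(\M_{0,1}).
\end{equation}

\medskip

{\bf The Hilbert series}

For $m=0,1$ let $h_m(t)=\sum_d\dim A^d(\M_{0,m})\,t^d$. Define integers $p_d$ by
\begin{equation}\label{pd}
1+t^2h_1(t)=\prod_{d\geq 1}(1-t^{d+1})^{-p_d}.
\end{equation}
The following computation is similar to that of \cite{GP} for stable maps.

\begin{propos}\label{series}
We have
\begin{gather}
h_1(t)=\frac{1}{1-t}\prod_{d\geq 1}(1-t^d)^{-p_d},\label{hone}\\
h_0(t)+\frac t2\big(h_1(t)^2-h_1(t^2)\big)=\frac{1}{1-t^2}\prod_{d\geq 1}(1-t^d)^{-p_d}(1-t^{d+1})^{-p_d}.\label{hzero}
\end{gather}
\end{propos}

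\begin{dem}
The number of spanning classes $[\Gamma,\theta]$ of degree $d$ grows at most exponentially. So all these series and products converge near $0$, and it suffices to take $t=1/q$ with $q$ a large prime power. We count points over $\F_q$ with weights $1/|\aut|$.

The smooth quotient stack $S_\Gamma$ is defined over $\F_q$, and its cohomology is spanned by cycles defined over $\F_q$. The trace formula of \cite{Be} gives $\#S_\Gamma(\F_q)=q^{\dim S_\Gamma}\sum_d\dim A^d(S_\Gamma)q^{-d}$. By (\ref{add}),
$$
\#\M_{0,m}(\F_q)=t^{3-m}h_m(t).
$$

A pointed curve over $\F_q$ is obtained from $(\Pro^1,\infty)$ by attaching, at finitely many closed points $x\in\A^1$, a pointed curve over the residue field of $x$. Therefore
$$
t^2h_1(t)=\frac{1}{q(q-1)}\prod_{x\in\A^1}\big(1+t^{2\deg x}h_1(t^{\deg x})\big).
$$
Now (\ref{hone}) follows from (\ref{pd}) and the identity $\prod_{x\in\A^1}(1-t^{(d+1)\deg x})=1-t^d$.

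Replacing $\A^1$ by $\Pro^1$ and $q(q-1)$ by $q^3-q$, we count unpointed curves with a Frobenius-invariant geometric component. The result is $t^3$ times the right side of (\ref{hzero}). An automorphism of a tree has Lefschetz number $1$, that is,
$$
\#\{\text{fixed vertices}\}=1+\#\{\text{edges with fixed ends}\}-\#\{\text{reversed edges}\}.
$$
Apply this to Frobenius and sum over $\M_0(\F_q)$. The three terms on the right give $\#\M_0(\F_q)$, $\frac12\#\M_{0,1}(\F_q)^2$ and $\frac12\#\M_{0,1}(\F_{q^2})$. This proves (\ref{hzero}).
\end{dem}

\section{The stack $\M_{0,1}$}

Set $P=A^*(\M_{0,1})$, and let $\psi\in P$ be the cotangent class. Let
$$
\xi_k:\M_{0,k+1}\times(\M_{0,1})^k\to\M_{0,1}
$$
attach $k$ pointed curves at the markings $1,\dots,k$ of a central curve marked by $0,\dots,k$. For $b_1,\dots,b_k\in P$ put
$$
I_k(b_1,\dots,b_k)=\xi_{k*}(1\times b_1\times\dots\times b_k).
$$
Thus $I_0=1$. We abbreviate $I_1$ to $I$.

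\begin{claim}\label{gen}
The algebra $P$ is generated by $\psi$ and the classes $I(b)$, $b\in P$.
\end{claim}

\begin{dem}
Let $P_k$ be the $\Q[\psi]$-module spanned by the values of $I_0,\dots,I_k$. In a spanning class $[\Gamma,\theta]$, the variable at the marked vertex, if there is one, can be taken to be $\psi$. Hence $P=\bigcup_kP_k$. By induction on $k$ it suffices to prove
$$
I(b)\,I_k(b_1,\dots,b_k)\equiv I_{k+1}(b,b_1,\dots,b_k)\pmod{P_k}.
$$
We use the projection formula and compute $\xi_k^*I(b)$ by (R2).

A node of the central curve separates a subset $U\subset\{1,\dots,k\}$ from $0$. These nodes contribute
$$
\sum_U I_{k-|U|+1}\big(b\cdot I_{|U|}((b_i)_{i\in U}),\,(b_i)_{i\notin U}\big).
$$
The term $U=\emptyset$ is the required one, and the others lie in $P_k$. The nodes of the $i$-th attached curve contribute $I_k(\dots,b_iI(b),\dots)\in P_k$. By (R1) for the markings $0$ and $i$, the $i$-th glued node contributes
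$$
\psi I_k(\dots,bb_i,\dots)-I_k(\dots,\psi bb_i,\dots)-\sum_{U\ni i}I_{k-|U|+1}\big(I_{|U|}(\dots,bb_i,\dots),\,(b_j)_{j\notin U}\big),
$$
which also lies in $P_k$.
\end{dem}

Let $H=P/(\psi)$, and denote classes in $H$ by a bar. From now on fix homogeneous $b_1,b_2,\ldots\in P$ such that the images of
$$
\pi_i:=I(b_i)
$$
form a basis of the image of $I(P)$ in $H$. By Claim \ref{gen} the $\bar\pi_i$ generate $H$, so $\psi$ and the $\pi_i$ generate $P$.

Restrict $\xi_2$ to the point $\M^{\sm}_{0,3}$. By (\ref{kun}) and (R2) we get a homomorphism $P\to P\otimes P$ with
$$
\psi\mapsto 0,\qquad I(b)\mapsto (I(b)-\psi b)\otimes 1+1\otimes(I(b)-\psi b).
$$
It induces $\Delta:H\to H\otimes H$ as in Lemma \ref{hopf}, so the $\bar\pi_i$ are algebraically independent.

Next restrict $\xi_1$ to $\M^{\sm}_{0,2}=B\mathbb G_m$, where $v:=\psi_0=-\psi_1$. We get a homomorphism $P\to P[v]\to H[v]$ with $\psi\mapsto v$ and $\pi_i\mapsto\bar\pi_i+v\bar b_i$. These images are algebraically independent. Comparing with (\ref{hone}), we have proved

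\begin{propos}\label{pointed}
The ring $A^*(\M_{0,1})$ is the polynomial ring $\Q[\psi,\pi_1,\pi_2,\dots]$. Exactly $p_d$ of the $\pi_i$ have degree $d$.
\end{propos}

\section{The stack of curves with a chosen component}

Let $\V$ be the stack of maps $\phi:C\to L$ of degree one, where $C$ is a nodal and $L$ a smooth curve of genus $0$. On a geometric fiber $\phi$ is an isomorphism on one component, the \emph{chosen} one, and contracts the others. We have $H^1(C,\phi^*T_L)=0$ and $H^0(C,\phi^*T_L)=H^0(L,T_L)$. So the space of degree one maps to $\Pro^1$ is smooth of relative dimension $3$ over $\M_0$, and $\V$ is its quotient by $PGL_2$, which acts freely on the fibers. Hence the forgetful map
$$
\nu:\V\to\M_0
$$
is representable, \'etale and of finite type. It is not separated.

Let $\D=\M_{0,1}\times\M_{0,1}$, and let $\xi:\D\to\M_0$ glue the two markings. Set
$$
A=A^*(\M_0),\qquad B=A^*(\V),\qquad R=A^*(\D)=P\otimes P.
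$$
In $R$ we write $b$ for $b\otimes 1$ and $b'$ for $1\otimes b$. Let $\tau$ be the involution of $R$ exchanging the factors, with eigenspaces $R^+$ and $R^-$.

Let $\D^\circ\subset\D\times_{\M_0}\V$ be the open and closed substack where the chosen component belongs to the first curve. The projection $\zeta:\D^\circ\to\V$ is finite. For $r\in R$ we write $\zeta_*r$ for the push-forward of its pull-back to $\D^\circ$.

\begin{lemma}\label{span}
We have $B=\nu^*A+\zeta_*R^-$.
\end{lemma}

\begin{dem}
Since $\zeta_*r+\zeta_*\tau r=\nu^*\xi_*r$, it suffices to prove $B=\nu^*A+\zeta_*R$. For a stack $Z$ over $\M_0$, base change gives a map
$$
\nu^*+\zeta_*:A_*(Z)\oplus A_*(\D_Z)\to A_*(\V_Z).
$$
It commutes with open restriction and finite push-forward in $Z$. Only finitely many strata matter in a given degree, so by excision it is enough to prove surjectivity for $Z=\M^\Gamma$. Push-forward along a finite surjection is onto, so we may take $Z=\widetilde\M^\Gamma$.

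Now $\V_Z$ and $\D_Z$ are disjoint unions of copies of $Z$, indexed by the vertices and by the oriented edges of $\Gamma$. Surjectivity follows because every function on the vertices of a tree is a linear combination of a constant and of the characteristic functions of the sides of the edges.
\end{dem}

Lift $\xi$ to a map $\D\to\V$ by choosing the component of the first curve that carries the marking. In families, the first curve is mapped by the linear system of its marking, and the second is contracted to the resulting section $\sigma$ of $L$. Let
$$
f:B\to R
$$
be the pull-back. Then $\tau f$ corresponds to choosing the other component through the glued node.

We have $f\nu^*=\tau f\nu^*=\xi^*$. Every node other than the glued one has these two components on the same side, so (R2) gives
$$
(f-\tau f)(\zeta_*r)=-(\psi+\psi')(r-\tau r).
$$
The ring $R$ is a domain by Proposition \ref{pointed}. By Lemma \ref{span} we can therefore define an $A$-linear map
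\begin{equation}\label{del}
\partial=\frac{f-\tau f}{\psi+\psi'}:B\to R^-(-1),\qquad \partial\nu^*=0,\quad \partial\zeta_*r=-2r\ \text{ for } r\in R^-.
\end{equation}

We now construct generators of $B$. Let $\omega$ be the first Chern class of the relative cotangent bundle of the universal $L$. Let $c\in A^2(\V)$ be the push-forward of $-\omega^3/2$. Let $u\in A^1(\D^\circ)$ be the pull-back of $\omega$ along the image in $L$ of the distinguished node, and set
$$
x_i=\zeta_*(b_i'),\qquad y_i=\zeta_*(u\,b_i').
$$
Thus $\deg x_i=\deg\pi_i$ and $\deg y_i=\deg\pi_i+1$.

Over $\D$ the section $\sigma$ has conormal class $\psi$, so $\omega=-2[\sigma]-\psi$ and $\omega^2=\psi^2$. The nodes of the first curve map away from $\sigma$, and there $u=-\psi$. The glued node and the nodes of the second curve map to $\sigma$, and there $u=\psi$. By (R2),
\begin{equation}\label{f}
\begin{aligned}
f(c)&=\psi^2,\\
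f(x_i)&=\pi_i+\pi_i'-(\psi+\psi')b_i',\\
f(y_i)&=\psi\big(\pi_i'-\pi_i-(\psi+\psi')b_i'\big).
\end{aligned}
\end{equation}

Modulo $(\psi,\psi')$ the elements $f(x_i)$ and $f(y_i)/\psi$ become $\pi_i'\pm\pi_i$. Together with $\psi$ and $\psi'$ they are therefore algebraically independent. Hence $c$, the $x_i$ and the $y_i$ are algebraically independent, and the Hilbert series of $B$ is, term by term, at least the right side of (\ref{hzero}). By Lemma \ref{span} it is at most the left side. So both bounds are attained. In particular $\nu^*$ is injective, and with (\ref{del}) we obtain

\begin{propos}\label{otter}
The ring $B$ is the polynomial ring on $c$, the $x_i$ and the $y_i$. There is an exact sequence of $A$-modules
$$
0\to A\xrightarrow{\nu^*}B\xrightarrow{\partial}R^-(-1)\to 0.
$$
\end{propos}

\section{The stack $\M_0$}

We regard $A$ as a subring of $B$. Put $z_i=\pi_i'-\pi_i$ and consider the ideals
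$$
J=(c,y_1,y_2,\dots)\subset B,\qquad K=(\psi,\psi',z_1,z_2,\dots)\subset R.
$$
By (\ref{f}), both $f$ and $\tau f$ send $J$ into $K^2$. They induce the same isomorphism $B/J\to R/K$, given by $x_i\mapsto 2\pi_i$. We identify these two polynomial rings and call them $E$. Then $f$ and $\tau f$ induce homomorphisms of $E$-algebras
$$
\bigoplus_kJ^k/J^{k+1}=E[c,y_i]\longrightarrow\bigoplus_lK^l/K^{l+1}=E[\psi,\psi',z_i],
$$
which send the $k$-th piece to the $2k$-th piece.

The involution $\tau$ is $E$-linear on the target, so each
$$
G_l:=(K^l/K^{l+1})^-=(K^l\cap R^-)/(K^{l+1}\cap R^-)
$$
is a free graded $E$-module. The target is also a domain, so $\partial J^k\subset K^{2k-1}$ for $k\geq 1$. We get $E$-linear maps
$$
\partial_k:J^k/J^{k+1}\to G_{2k-1}.
$$

\begin{claim}\label{split}
For every $k\geq 1$ the map $\partial_k$ is injective, and its cokernel is a free $E$-module.
\end{claim}

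\begin{dem}
A homogeneous map of free graded $E$-modules is split injective if it is injective modulo $E_+$. So we work modulo $E_+$.

Let $\epsilon_i\in\Q$ be the constant term of $b_i$, which vanishes unless $\deg y_i=2$. Change variables to
$$
\tilde y_i=y_i+2\epsilon_ic,\qquad \tilde z_i=z_i+\epsilon_i(\psi-\psi').
$$
By (\ref{f}), the two homomorphisms become
$$
f:\ c\mapsto\psi^2,\quad\tilde y_i\mapsto\psi\tilde z_i;\qquad
\tau f:\ c\mapsto(-\psi')^2,\quad\tilde y_i\mapsto-\psi'\tilde z_i.
$$
For a monomial $c^j\tilde y^\mu$ with $j+|\mu|=k$ we find
$$
\partial_k(c^j\tilde y^\mu)=\tilde z^\mu\,\frac{\psi^{k+j}-(-\psi')^{k+j}}{\psi+\psi'}\neq 0.
$$
Different monomials have different $\mu$, so their images are linearly independent.
\end{dem}

By the claim, an element of $J^k\setminus J^{k+1}$ is sent by $\partial$ into $K^{2k-1}\setminus K^{2k}$. In particular $\partial$ is injective on $J$, so $A\cap J=0$. Proposition \ref{otter} now gives an exact sequence of $A$-modules
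$$
0\to A\to E\to (R^-/\partial J)(-1)\to 0.
$$
Filter $R^-/\partial J$ by the images of the $K^l\cap R^-$. This filtration is finite in each degree. Its quotients are $G_l$ for $l$ even and the cokernel of $\partial_k$ for $l=2k-1$. They are free $E$-modules, on which $A$ acts through $A\to E$. By Lemma \ref{free} the ring $E$ is free over $A$, and Lemma \ref{chev} applies. Together with Proposition \ref{series}, this proves

\begin{theorem}\label{main}
The rational Chow ring $A^*(\M_0)$ is a polynomial ring. The number $g_d$ of its variables of degree $d$ is given by
$$
\prod_{d\geq 1}(1-t^d)^{-g_d}=\frac{h_1(t)+t^2h_1(t)^2}{1+t}-\frac t2\big(h_1(t)^2-h_1(t^2)\big),
$$
where $h_1$ and the integers $p_d$ are determined recursively by
$$
(1-t)h_1(t)=\prod_{d\geq 1}(1-t^d)^{-p_d},\qquad 1+t^2h_1(t)=\prod_{d\geq 1}(1-t^{d+1})^{-p_d}.
$$
\end{theorem}

The first values are
$$
\begin{array}{c|cccccccccc}
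d&1&2&3&4&5&6&7&8&9&10\\ \hline
p_d&1&2&4&10&24&64&172&480&1367&3977\\
\dim A^d(\M_0)&1&3&5&13&27&70&166&438&1135&3081\\
g_d&1&2&2&5&10&26&60&159&413&1125
\end{array}
$$

\begin{oss}
Any homogeneous lift of a basis of $A_+/A_+^2$ is a system of variables, so the variables can be chosen among the classes $[\Gamma,\theta]$. Moreover, homogeneous lifts of minimal generators of $A^*(\M_0^{\leq n})$ are linearly independent in $A_+/A_+^2$, hence algebraically independent. So no relation among such generators survives on $\M_0$, however they are extended.
\end{oss}

\section{The open substacks $\M_0^{\leq n}$}

Let $F^j\subset A$ be the span of the classes $[\Gamma,\theta]$ with $|\Gamma|\geq j$. By excision it is an ideal, and
$$
A^*(\M_0^{\leq n})=A/F^{n+1}.
$$
We shall need the classes $\kappa_l$ on unstable components. They vanish on $\M^{\sm}_{0,2}$, where the log dualizing sheaf is trivial. On $\M^{\sm}_{0,1}$ this sheaf has class $-[\sigma]-\psi$, where $\sigma$ is the marking, and so $\kappa_l=(-1)^{l+1}\psi^l$.

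\medskip

{\bf The upper bound}

\begin{lemma}\label{graded}
The $A$-module $F^j/F^{j+1}$ is a direct summand of a finite direct sum of modules $T_\Gamma(-j)$ with $|\Gamma|\leq j$.
\end{lemma}

\begin{dem}
Let $\Gamma$ be reduced with $|\Gamma|\leq j$, and let $W_\Gamma$ be the vector space $A^{j-|\Gamma|}(\Mb_\Gamma)$. Stabilization gives a flat map $\mathrm{st}:\prod_v\M_{0,m(v)}\to\Mb_\Gamma$ (see \cite[Section 2]{BS1}). Define
$$
W_\Gamma\otimes T_\Gamma\to A/F^{j+1},\qquad\alpha\otimes\theta\mapsto[\Gamma,\mathrm{st}^*\alpha\cdot\theta].
$$

The space $W_\Gamma$ is spanned by closed strata. Each of these corresponds to a tree $\Gamma'$ with $j$ edges that becomes $\Gamma$ when the edges between stable vertices are contracted. A curve in its inverse image under $\mathrm{st}$ deforms to a curve of type $\Gamma'$: keep one node over each edge of the stratum and smooth the other nodes of the pieces. So the inverse image is irreducible. It has multiplicity one, because stabilization is the identity on stable curves.

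For the class $\alpha$ of this stratum, our map is thus the push-forward $T_{\Gamma'}\to F^j/F^{j+1}$ from $\widetilde\M^{\Gamma'}$. Here $T_{\Gamma'}=T_\Gamma$ as $A$-algebras, since both structures come from $A\to A^*(\Mb_\Gamma)\otimes T_\Gamma\to T_\Gamma$. It follows that our map is $A$-linear and $\aut\Gamma$-invariant. Every tree with $j$ edges occurs as some $\Gamma'$, so
$$
\bigoplus_\Gamma(W_\Gamma\otimes T_\Gamma)^{\aut\Gamma}(-j)\to F^j/F^{j+1}
$$
is surjective, where $W_\Gamma$ is placed in degree $0$. Summing over $j$ and comparing dimensions with (\ref{add}), we see that it is bijective.
\end{dem}

Fix $n\geq 1$ and put $\delta_n=\binom{n+1}{2}+1$. By (R2), the class
$$
s_l=\tfrac12\,\xi_*\big((-\psi-\psi')^{l-1}\big)\in A^l(\M_0)
$$
restricts in $T_\Gamma$ to $\sum_ie_i^l$, where $e_i=-\psi_h-\psi_{h'}$ is the class of the $i$-th edge $\{h,h'\}$. Let $S$ be the abstract polynomial ring on $s_1,\dots,s_n,\kappa_2$. Let $S'$ be the abstract polynomial ring on $e_1,\dots,e_n,\kappa_2$. Through the power sums, $S'$ is a free $S$-module with a basis in degrees at most $\binom n2$. For $|\Gamma|\leq n$ the $S$-algebra structure of $T_\Gamma$ extends to $S'$, with $e_i\mapsto 0$ for $i>|\Gamma|$.

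\begin{claim}\label{tors}
The $S'$-module $T_\Gamma$ has a presentation with generators of degree at most $1$ and relations of degree at most $2$.
\end{claim}

\begin{dem}
This is clear if $\Gamma$ has no edge. Suppose that $\Gamma$ has a stable vertex. The classes $\psi$ vanish at stable vertices and are opposite at vertices of valence $2$. Walking away from a stable vertex, we express all of them linearly in the $e_i$. So $T_\Gamma$ is the quotient of $S'$ by linear forms and by one relation expressing $\kappa_2$.

Otherwise $\Gamma$ is a chain. Let $w,w'$ be the classes $\psi$ at its two end vertices. Then $T_\Gamma=\Q[e_1,\dots,e_{|\Gamma|},w]$, with $w+w'=-\sum e_i$ and $\kappa_2=-w^2-w'^2$. So $T_\Gamma$ is free over $S'/(e_i:i>|\Gamma|)$, with basis $1,w$.
\end{dem}

Lemma \ref{graded} and Claim \ref{tors} show that, for $i=0,1$, the space $\tor_i^S(A/F^{n+1},\Q)$ vanishes in degrees greater than
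$$
n+\binom n2+1+i=\delta_n+i.
$$
So the $S$-module $A/F^{n+1}$ has generators $a_1=1,a_2,\dots,a_r$ of degree at most $\delta_n$, with relations of degree at most $\delta_n+1$. As an algebra it is generated by the $a_i$ and the variables of $S$. A complete set of relations consists of the module relations and of one expression of each product $a_ia_j$ as an $S$-linear combination of $a_1,\dots,a_r$. All of these have degree at most $2\delta_n$.

\begin{oss}\label{marked}
Let $U\subset\M_{0,m}$ be an open union of strata with at most $n$ nodes. If $m=0$, then $A^*(U)$ is a quotient of $A/F^{n+1}$. If $m\geq 1$, define $s_l$ again by summing over all nodes. Walking away from the first marking shows that each $T_\Gamma$ is generated by $\psi_1$ and the $e_i$. By excision $A^*(U)$ is a finite module over $\Q[s_1,\dots,s_n,\psi_1]$. In both cases $A^*(U)$ is a finitely generated algebra, which answers \cite[Question 2.44]{BS2}.
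\end{oss}

\medskip

{\bf The lower bound}

Let $n\geq 8$, $k=n-1$ and $j=\lfloor n/2\rfloor-1$. Then $3\leq j<k/2$ and $j(k-j)>k$. Attaching a line at each marking defines a map
$$
\Mb_{0,k}\times(\M^{\sm}_{0,1})^k\to\M_0.
$$
Let $w_1,\dots,w_k$ be the classes $\psi$ of the lines. Let $Q$ be the quotient of $\Q[w_1,\dots,w_k]$ by the symmetric polynomials without constant term, that is, the Chow ring of the flag variety. The inverse image of $\M_0^{\leq n}$ is the locus where the central curve has at most one node. Since closed strata span $A^*(\Mb_{0,k})$, pull-back gives a homomorphism
$$
\chi:A^*(\M_0^{\leq n})\to\big(A^*(\Mb_{0,k})/A^{\geq 2}(\Mb_{0,k})\big)\otimes Q.
$$
Pull-backs are invariant under permutations of the lines. So $\chi$ sends classes of positive degree into $A^1(\Mb_{0,k})\otimes Q$, an ideal of square zero. Therefore $\chi$ kills all products of classes of positive degree.

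Let $s$ be the Schur function of the rectangle with $j$ rows and $k-j$ columns. Write $s$ as a polynomial in the power sums, and replace the $l$-th power sum by $(-1)^{l+1}\kappa_l\in P$. This gives $b\in P$ of degree $j(k-j)$. Put $\alpha=\xi_*(b\otimes 1)$.

\begin{claim}
We have $\chi(\alpha)\neq 0$.
\end{claim}

\begin{dem}
We apply (R2). In $Q$ we have $w_i^k=0$ and $\sum_{h\neq i}w_h^l=-w_i^l$. So on either side of the node at the $i$-th line, $b$ becomes a homogeneous polynomial in $w_i$ and the class $\kappa_1$ of $\Mb_{0,k}$, at most linear in the latter. It is divisible by $w_i^{j(k-j)-1}=0$, and these nodes contribute nothing.

The nodes of the central curve contribute $\sum_UD_U\otimes s(w_U)$. Here $U\subset\{1,\dots,k\}$ satisfies $2\leq|U|\leq k-2$, $D_U$ is the boundary divisor, and $w_U=(w_i)_{i\in U}$. The element $s(w_U)$ is the pull-back to the flag variety of a Schubert class on the Grassmannian of $|U|$-planes. It is non-zero exactly when our rectangle fits in $|U|\times(k-|U|)$, that is, when $|U|=j$.

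It remains to see that the $D_U$ with $|U|=j$ are linearly independent. Fix a line marked by $U$, and attach at a moving point a fixed smooth curve carrying the other markings. The resulting complete curve in $\Mb_{0,k}$ has intersection number $2-j\neq 0$ with $D_U$. The only other boundary divisors it meets are the $D_{U\setminus\{i\}}$, and neither side of these has $j$ markings.
\end{dem}

Hence every homogeneous system of generators of $A^*(\M_0^{\leq n})$ has an element of degree $\deg\alpha=j(k-j)+1\geq(n-1)^2/4$. Finally, $F^{n+1}$ vanishes in degrees at most $n$. Collecting these results, we obtain

\begin{theorem}\label{trunc}
Let $n\geq 1$. The ring $A^*(\M_0^{\leq n})$ is the quotient of the polynomial ring of Theorem \ref{main} by $F^{n+1}$. It is finitely presented, and a minimal homogeneous presentation has the following properties.
\begin{enumerate}
\item In each degree $d\leq n$ there are exactly $g_d$ generators and no relations.
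\item The generators have degree at most $\binom{n+1}{2}+1$, and the relations have degree at most $n^2+n+2$.
\item If $n\geq 8$, some generator has degree at least $(n-1)^2/4$.
\end{enumerate}
\end{theorem}

For $n=2$ both bounds in (2) are attained: the presentation in \cite{Fu} has a generator of degree $4$ and a relation of degree $8$.

\begin{thebibliography}{BS2}

\bibitem[BS1]{BS1} Y. Bae, J. Schmitt, \emph{Chow rings of stacks of prestable curves I}, with an appendix joint with J. Skowera, Forum Math. Sigma 10 (2022); arXiv:2012.09887.

\bibitem[BS2]{BS2} Y. Bae, J. Schmitt, \emph{Chow rings of stacks of prestable curves II}, J. Reine Angew. Math. 800 (2023); arXiv:2107.09192.

\bibitem[Be]{Be} K. Behrend, \emph{The Lefschetz trace formula for algebraic stacks}, Invent. Math. 112 (1993), 127--149.

\bibitem[Ch]{Ch} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. 77 (1955), 778--782.

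\bibitem[EF]{EF} D. Edidin, D. Fulghesu, \emph{The integral Chow ring of the stack of at most 1-nodal rational curves}, arXiv:math/0605241.

\bibitem[Fu]{Fu} D. Fulghesu, \emph{The Chow ring of the stack of rational curves with at most 3 nodes}, arXiv:0901.1209.

\bibitem[GP]{GP} E. Getzler, R. Pandharipande, \emph{The Betti numbers of $\overline{\mathcal M}_{0,n}(r,d)$}, J. Algebraic Geom. 15 (2006), 709--732.

\bibitem[Ke]{Ke} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\bibitem[Kr]{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem[MM]{MM} J. Milnor, J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[Oe]{Oe} J. Oesinghaus, \emph{Quasi-symmetric functions and the Chow ring of the stack of expanded pairs}, arXiv:1806.10700.

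\bibitem[Ot]{Ot} R. Otter, \emph{The number of trees}, Ann. of Math. 49 (1948), 583--599.

\bibitem[Pa]{Pa} R. Pandharipande, \emph{Equivariant Chow rings of $O(k)$, $SO(2k+1)$, and $SO(4)$}, J. Reine Angew. Math. 496 (1998), 131--148.

\end{thebibliography}

\end{document}
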